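\documentclass[aps,twocolumn,superscriptaddress]{revtex4-1}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The exact limit of pulse shaping by difference frequency generation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum information encoded in temporal modes (TMs) has to be moved between pulse shapes without loss. Difference frequency generation in a dispersion-engineered waveguide can reshape light, but the input bandwidth, the phasematching bandwidth and time ordering degrade the result. In this work we determine exactly what a single pass with a single pump can achieve in the standard coupled-mode model, at any conversion efficiency. The only constraints are that photon number is conserved and that no light is delayed by less than zero or by more than the group-velocity walk-off. We obtain the best possible overlap for every pair of input and target pulses, and a necessary and sufficient condition for arbitrarily good reshaping. An explicit two-section waveguide, programmed by the pump alone, approaches this optimum. Finally, we prove that every multimode transformation obeying the two constraints can be approached in one waveguide, including arbitrary TM rotations and distortion-free multiplexing.
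\end{abstract}

\maketitle

Temporal modes (TMs) give a single photon a large alphabet that can be sent through single-mode fiber \cite{brecht2015}. Two devices based on group-velocity matched frequency conversion were proposed to handle them: the Quantum Pulse Gate (QPG), which selects a mode \cite{eckstein}, and the Quantum Pulse Shaper (QPS), which prepares one \cite{brecht2011}. Allgaier \emph{et al.} realized the QPS process with difference frequency generation (DFG) and shaped five Hermite-Gauss modes with spectral intensity overlaps above 95\,\% \cite{allgaier}. They identified the input and phasematching bandwidths as the ultimate limits of the device. At high efficiency, time ordering distorts the modes further \cite{reddy2013}. Its signatures have recently been seen in thin-film Lithium Niobate \cite{babel}, and it can be mitigated by cascading several stages \cite{reddy2015,quesada}. Reshaping has also been studied with tailored gratings \cite{imeshev}, optimized pumps \cite{manurkar}, two-pump four-wave mixing \cite{mckinstrie}, chirped pumps combined with external spectral phase elements \cite{kielpinski,donohue}, slow light \cite{raymer} and cavities \cite{korsgaard}. General TM transformations can be built from chains of modulators and dispersive elements \cite{ashby}. These works analyze particular designs. To our knowledge, it has remained open which pulses, and which transformations of several modes, one waveguide can produce at all.

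In this work we answer both questions analytically. We first construct a waveguide in which the pump programs an arbitrary distortion of the time axis within the walk-off. We then derive a bound on the shaping performance of all poling profiles and pumps, and show that this waveguide approaches it for every input and target. Last, we identify the full set of attainable multimode transformations.

We use the standard model with an undepleted classical pump, no loss and first-order dispersion \cite{reddy2013}. As in Ref.~\cite{allgaier}, the output field $a$ travels with the pump, while the input field $b$ lags behind by the walk-off time $\tau$ over the waveguide length $L$. With $z$ in units of $L$ and the retarded time $t$ in units of $\tau$, the fields obey
\begin{equation}
\begin{aligned}
\partial_z a&=g(z)\,p(t)\,b,\\
(\partial_z+\partial_t)\,b&=-g^*(z)\,p^*(t)\,a .
\end{aligned}
\label{cme}
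\end{equation}
Here $p$ is the complex conjugate of the pump envelope, and $g$ is the effective non-linearity, whose modulus and phase are set by the duty cycle and the position of the domains. Both are bounded. Only their product matters, so a large $g$ stands for a strong pump. Propagation from $z=0$ to $z=1$ is a unitary operator $S$ on pairs $(a,b)$ of square-integrable functions. The same operator transforms the annihilation operators, so our statements about modes apply to quantum light. We write $Tf$ for the converted part of $S(0,f)$. For a normalized input $f$ and a normalized target $h$, our figure of merit is
\begin{equation}
Q=|\langle h,Tf\rangle|^2 .
\end{equation}
This is the conversion efficiency multiplied by the mode fidelity. Unlike an overlap of intensity spectra, it is sensitive to both phase and loss.

To reshape a pulse without loss, one has to move its energy in time. Suppose that light entering at time $s$ is to leave at time $\Phi(s)=s+D(s)$. We call $\Phi$ a \emph{warp} if it is smooth, $\Phi'>0$ and $0<D<1$. With $\chi=\Phi^{-1}$, it acts on pulses as the unitary operator
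\begin{equation}
(Wf)(t)=\sqrt{\chi'(t)}\,f(\chi(t)).
\end{equation}
Our waveguide has a short phase-mismatched section followed by a linearly chirped section,
\begin{equation}
g(z)=\begin{cases}
Nw^{-2}\,e^{-iNz/w^3}, & 0\le z\le w,\\
Nw\,e^{-iN(z-w)^2/2}, & w<z\le 1,
\end{cases}
\label{device}
\end{equation}
where $w$ is small and $N$ is large. This profile depends on neither the input nor the target. The warp is written into the pump intensity,
\begin{equation}
|p(t)|^2=I(t)=1+\int_{t_0}^{t}D(s)\,ds .
\label{pump}
\end{equation}
We impose Eq.~(\ref{pump}) on an interval $[t_0,t_1]$ that extends three walk-off times beyond the input on both sides. The pump is switched off outside it.

\begin{theorem}
Let $f$ be smooth and of finite duration, and let $\Phi$ be a warp. There are constants $c_0,w_0>0$ with the following property. For all $w\le w_0$, all $N\ge1$ and every real function $\theta(t)$, the waveguide (\ref{device}) and a pump of intensity (\ref{pump}) with a suitable phase give
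\begin{equation}
\big\|S(0,f)-(e^{i\theta}Wf,0)\big\|\le c_0\Big(w+\frac{1}{Nw^{5/2}}\Big).
\label{rate}
\end{equation}
\end{theorem}

The proof and the pump phase are given in the supplementary material. The mechanism is as follows. The first section converts almost nothing, but imprints the cascaded cross-phase \cite{stegeman} $-NI(s)$ on the input. The slice entering at time $s$ is thus shifted in frequency by $NI'(s)=ND(s)$. In the chirped section this slice becomes phasematched at $z\approx D(s)$, where it is converted adiabatically \cite{suchowski}. Up to that point it has fallen behind by $D(s)$, and afterwards it travels with the pump. The pump phase is still free, because $p\to e^{i\theta(t)}p$ only replaces $a$ by $e^{i\theta(t)}a$ in Eq.~(\ref{cme}). It removes the accumulated chirp and sets the phase of the output.

The idea of redistributing a photon's energy through a tailored chirp is due to Kielpinski, Corney and Wiseman \cite{kielpinski}. Their scheme needs a separate spectral phase shaper in the photon's path, and walk-off is its main source of error. Here the walk-off does the redistribution, and one pump performs every step.

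We now show that no other design can beat the limit approached by this one. Define the cumulative intensities
\begin{equation}
F(t)=\int_{-\infty}^t|f|^2dt',\qquad H(t)=\int_{-\infty}^t|h|^2dt' .
\end{equation}

\begin{theorem}
For all normalized $f$ and $h$, the supremum of $Q$ over all poling profiles and pumps is
\begin{equation}
Q_*=\sup_y\Big(\int|h(t)|\sqrt{y'(t)}\,dt\Big)^2,
\label{optimum}
\end{equation}
where $y$ runs over the non-decreasing, absolutely continuous functions with
\begin{equation}
F(t-1)\le y(t)\le F(t).
\label{tube}
\end{equation}
The waveguides (\ref{device}) with $N=w^{-7/2}$ approach $Q_*$ as $w\to0$, by pump shaping alone. Moreover, $Q_*=1$ if and only if
\begin{equation}
F(t-1)\le H(t)\le F(t)\quad\text{for all }t.
\label{perfect}
\end{equation}
\end{theorem}

To prove the upper bound, we say that an operator has \emph{delays in} $[\alpha,\beta]$ if it maps fields supported in any interval $[u,v]$, possibly infinite, to fields supported in $[u+\alpha,v+\beta]$. We call it \emph{causal} if it has delays in $[0,1]$. Each term of the convergent Dyson series of Eq.~(\ref{cme}) consists of multiplications and of free propagations of total length one. Hence $S$ is causal. Let $y(t)$ be the energy of $S(0,f)$ before time $t$, counting both bands. The output before $t$ depends only on the input before $t$, so unitarity gives $y(t)\le F(t)$. The output after $t$ depends only on the input after $t-1$, so $1-y(t)\le1-F(t-1)$. Thus $y$ obeys Eq.~(\ref{tube}). Since $|Tf|\le\sqrt{y'}$, the value of $Q$ cannot exceed the right side of Eq.~(\ref{optimum}).

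For the converse, take any admissible $y$ and a unit-area Gaussian $G_\epsilon$ of width $\epsilon$, and set
\begin{equation*}
F_\epsilon=G_\epsilon*F,\quad
y_\epsilon=(1-\epsilon)\,G_\epsilon*y+\epsilon F_\epsilon(t-\tfrac12).
\end{equation*}
Both functions are smooth with positive derivatives, and $F_\epsilon(t-1)<y_\epsilon(t)<F_\epsilon(t)$. Therefore $\chi=F_\epsilon^{-1}\circ y_\epsilon$ is the inverse of a warp, whose operator $W_\epsilon$ maps $\sqrt{F_\epsilon'}$ to $\sqrt{y_\epsilon'}$. As $\epsilon\to0$, we have $F_\epsilon'\to|f|^2$ and $y_\epsilon'\to y'$ in $L^1$, so their square roots converge in $L^2$. Since $W_\epsilon$ is unitary,
\begin{equation}
|W_\epsilon f|=W_\epsilon|f|\longrightarrow\sqrt{y'}\quad\text{in }L^2.
\label{modulus}
\end{equation}
We choose $\theta=\arg h-\arg W_\epsilon f$, approximate $f$ by a smooth pulse of finite duration, and apply Theorem 1. This proves Eq.~(\ref{optimum}). If Eq.~(\ref{perfect}) holds, $y=H$ gives $Q_*=1$. If $Q\to1$ along a sequence of devices, their outputs converge to $(h,0)$ up to a phase. Their functions $y$ then converge to $H$, which gives Eq.~(\ref{perfect}) and completes the proof.

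A TM framework also needs devices that act on several modes at once. For these, too, causality is the only obstacle.

\begin{theorem}
Let $S_1,\dots,S_K$ be causal isometries of the two-band field, let $\Psi_1,\dots,\Psi_d$ be input fields, and let $\epsilon>0$. There are one piecewise constant profile $g$ and finite-energy pumps $p_1,\dots,p_K$ whose propagators satisfy
\begin{equation}
\|S[g,p_n]\Psi_i-S_n\Psi_i\|<\epsilon\quad\text{for all }n,i.
\end{equation}
Likewise, the conversion operators $T[g,p_n]$ can approximate any $K$ causal operators of norm at most one. No other operators can be approximated in this way for all finite sets of inputs and all $\epsilon$.
\end{theorem}

The proof is in the supplementary material. It uses a pump that rises monotonically, so that its amplitude labels time. A thin stack of poled segments acts as a composite pulse, whose rotation can be made an arbitrary function of that amplitude \cite{li,pryor}. Each stack is then a beam splitter with freely chosen time dependence. Stacks separated by unpoled stretches form a mesh, and we show that this mesh reaches every causal operator without using any more walk-off than causality demands.

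For example, take any unitary transformation of the light in both bands within a time window of length $\tau/2$, and follow it by a common delay $\tau/2$. The result is causal, and hence attainable. This covers arbitrary rotations between any number of TMs in the window, with or without a change of color, for which a QPG combined with a QPS was envisaged \cite{allgaier}. It also covers the ideal multiplexer, which exchanges $(0,f)$ with $(h,0)$ and passes all orthogonal modes undistorted. The length $\tau/2$ is sharp, since reversing a window in time needs delays that span twice its length. The unitary group of $d$ modes is compact, so finitely many $S_n$ approximate all of it. One waveguide therefore serves for all rotations of these modes at a given accuracy.

Theorem 3 also identifies all outputs of a shaper. A pulse $a$ is a limit of outputs $Tf$ if and only if
\begin{equation}
\int_u^v|a|^2dt\le F(v)-F(u-1)\quad\text{for all }u<v.
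\label{hall}
\end{equation}
Necessity follows from causality and $\|T\|\le1$. For sufficiency, let $Y(t)=\int_{-\infty}^t|a|^2dt'$ and
\begin{equation*}
y(t)=Y(t)+\sup_{u\le t}\,[F(u-1)-Y(u)] .
\end{equation*}
This function is absolutely continuous, has $y'\ge|a|^2$, and obeys Eq.~(\ref{tube}) by Eq.~(\ref{hall}). By Eq.~(\ref{modulus}) there are functions $m_\epsilon(t)$ with $|m_\epsilon|\le1$ and $m_\epsilon W_\epsilon f\to a$. The operators $m_\epsilon W_\epsilon$ are causal, so Theorem 3 applies. Conditions of this type are familiar from interpolation by abstract triangular operators \cite{lance}. In particular, the best efficiency at which the fidelity can approach one is
\begin{equation}
\eta_*=\inf_{H(u)<H(v)}\frac{F(v)-F(u-1)}{H(v)-H(u)} .
\end{equation}

We can now revisit the Hermite-Gauss modes of Ref.~\cite{allgaier}. Let $|f|^2$ be symmetric about $t=0$ and $|h|^2$ about $t=1/2$. Let $\epsilon_f$ and $\epsilon_h$ be their energies further than $\tau/2$ from the respective centers. We take $y(t)=F(t-1/2)$ outside $[0,1]$ and $y'=|h|^2(1-\epsilon_f)/(1-\epsilon_h)$ inside. Then $y$ rises from $F(-1/2)$ to $F(0)$ on the first half of this interval, and on to $F(1/2)$ on the second half. Equation (\ref{tube}) therefore holds, and
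\begin{equation}
Q_*\ge(1-\epsilon_f)(1-\epsilon_h).
\end{equation}
Assuming a group index difference of 0.3, a 27\,mm waveguide has $\tau=27$\,ps. A mode bandwidth $\sigma\ge0.5$\,nm, quoted at the 1550\,nm pump, corresponds to a Gaussian time scale $\lambda^2/(2\pi c\sigma)\le2.56$\,ps, and gives $\epsilon_h<10^{-7}$ for the first five modes. A transform-limited Gaussian input at 557\,nm with a FWHM of at least 0.1\,nm has $\epsilon_f<10^{-10}$. Hence $Q_*>1-10^{-6}$ throughout this range. The model of Ref.~\cite{allgaier} predicts visible blurring of the fourth order at $\sigma=1.8$\,nm for a phasematching bandwidth of 0.2\,nm, and calls for longer waveguides below 1\,nm. It also requires an input no broader than the phasematching. None of these restrictions is fundamental.

It is important to separate these limits from what a finite pump can do. First, the efficiency $\eta$ never equals one exactly. Let $Y(t)$ be the converted energy that has left by time $t$. Conservation of photon number gives $\int_0^1|b|^2dz\le1-Y$. Since $a(1,t)=p(t)\int_0^1gb\,dz$, we find $Y'\le|p|^2\|g\|^2(1-Y)$ and thus $1-\eta\ge\exp(-\|g\|^2\|p\|^2)$. Our results must therefore be statements about limits.

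Second, approaching the limits is costly. For a target $h=e^{i\theta}Wf$ as in Theorem 1, the choice $N=w^{-7/2}$ gives $1-Q=O(w^2)$, with a peak coupling of order $w^{-11/2}/L$ and a pump chirp spanning a frequency range of order $N/\tau$. These sufficient requirements are polynomial but steep, and we have not optimized them. Theorem 3 is an existence result, for which we give no useful cost estimate. In a real device, loss, higher-order dispersion, the finite domain size and third-order non-linearities will eventually stop the convergence. We report no simulation or experiment.

In conclusion, we have determined the exact capabilities of single-pass DFG within the coupled-mode model. A pulse can be reshaped with efficiency and fidelity approaching one precisely when no part of its energy has to be delayed by less than zero or more than the walk-off time. A two-section waveguide programmed by its pump approaches the optimum for every pair of pulses, and tailored poling extends this to all causal transformations of many modes.

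\section*{Supplementary material}

\emph{Proof of Theorem 1.} Constants may depend on $f$ and $\Phi$, but not on $w$ or $N$. We write $X\asymp X'$ if the ratio lies between two positive constants. Only a bounded range of times matters. On it, $I\asymp1$, $\Phi'\asymp1$, and $D$ stays away from 0 and 1. We first take $p=\sqrt I$.

In either section, measure $z$ from its entrance and write $g=N\gamma e^{-iN\vartheta(z)}$. With $q(t)=\gamma\sqrt{I(t)}$ and $c=e^{-iN\vartheta}b$, Eq.~(\ref{cme}) becomes
\begin{equation}
\partial_za=Nqc,\qquad(\partial_z+\partial_t+iN\vartheta')c=-Nqa .
\label{section}
\end{equation}
Let $\Theta(z,t)$ be real, with $k=\partial_z\Theta\ne0$ and $v=1+q^2/k^2$. Suppose that $\Theta$ and an amplitude $C(z,t)$ satisfy
\begin{align}
\partial_t\Theta+k+\vartheta'&=q^2/k,\label{eikonal}\\
\partial_tC+v\,\partial_zC+\tfrac12(\partial_zv)\,C&=0.\label{transport}
\end{align}
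Set $A=(q/k)\,\partial_z(C/k)$ and
\begin{equation}
c=Ce^{iN\Theta},\qquad a=\Big(-\frac{iqC}{k}+\frac AN\Big)e^{iN\Theta}.
\label{ansatz}
\end{equation}
Substitution shows that these fields solve the second of Eqs.~(\ref{section}) exactly, and the first with the residual $N^{-1}(\partial_zA)e^{iN\Theta}$. Propagation in $z$ is unitary. By Duhamel's formula and the Cauchy-Schwarz inequality, the distance from the true solution grows over the section by at most
\begin{equation}
\frac1N\Big(\iint|\partial_zA|^2\,dz\,dt\Big)^{1/2}.
\label{duhamel}
\end{equation}

We solve Eqs.~(\ref{eikonal}) and (\ref{transport}) along the rays
\begin{equation*}
dz/dt=v,\qquad dk/dt=-\vartheta''.
\end{equation*}
These equations express the $z$ derivative of Eq.~(\ref{eikonal}). It thus suffices to impose Eq.~(\ref{eikonal}) at the entrance and to put $\Theta(z,t)=\Theta(0,t)+\int_0^zk\,dz'$. If the rays $z(r,t)$ have label $r$ and $j=-\partial_rz>0$, then $dj/dt=j\,\partial_zv$. Equation (\ref{transport}) therefore says that $C\sqrt j$ is constant on each ray.

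In the first section, $\gamma=w^{-2}$ and $\vartheta'=w^{-3}$. We start from $\Theta(0,t)=0$ and $C(0,t)=f(t)$. On the ray entering at time $s$ we choose the root $k=-m(s)/w^3$ of Eq.~(\ref{eikonal}), where
\begin{equation*}
m(m-1)=w^2I(s),\qquad m=1+O(w^2).
\end{equation*}
The ray is
\begin{equation*}
z=t-s+\frac{w^2}{m(s)^2}\int_s^tI\,dt' .
\end{equation*}
Hence $j=1+O(w^2)$, $t-s=z\,[1+O(w^2)]$ and $C=f(t-z)+O(w^2)$. These estimates, and Eq.~(\ref{chirp}) below, also hold for any fixed number of derivatives. It follows that $q/k=O(w)$, and that $A$ and $\partial_zA$ are $O(w^4)$. At the exit, put $\psi(t)=-\Theta(w,t)-\vartheta(w)$. Equations (\ref{eikonal}) and (\ref{pump}) give
\begin{equation}
\psi'(t)=\frac{I(t)-I(s)}{w\,m(s)}=D(t)+O(w).
\label{chirp}
\end{equation}
By Eq.~(\ref{duhamel}), the true field after the first section is $(0,fe^{-iN\psi})$ up to $O(w)$ in norm.

In the second section, $\gamma=w$ and $\vartheta'=z$. We start from $\Theta(0,t)=-\psi(t)$ and $C(0,t)=f(t)$. At the entrance we choose the positive root $k_0(s)$ of $k_0-q^2/k_0=\psi'$, so that $k_0=D+O(w)$ with derivatives. We label the ray entering at $s$ by $r=s+k_0(s)$. For small $w$ this relation has an inverse $s=\chi_w(r)=\chi(r)+O(w)$, again with derivatives. Since $dk/dt=-1$, the rays are
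\begin{equation}
k=r-t,\qquad z=\int_{\chi_w(r)}^t\Big[1+\frac{q(t')^2}{(r-t')^2}\Big]dt',
\label{rays}
\end{equation}
with $0<k\le k_0<1$. Let $v_0(r)=1+O(w^2)$ be the value of $v$ at the entrance. Differentiating, and then integrating by parts, we get
\begin{align}
j&=\chi_w'v_0+2\int_{\chi_w(r)}^t\frac{q(t')^2}{(r-t')^3}\,dt'\nonumber\\
&=\chi_w'+\frac{q(t)^2}{k^2}+O\Big(\frac{w^2}{k}\Big).
\label{jacobian}
\end{align}
The first line shows that $j>0$. At fixed $t$, the position $z$ falls from infinity to zero as $r$ runs from $t$ to $t+k_0(t)$. Exactly one ray thus passes through each point. Because $w^2/k\le w(1+w^2/k^2)$, the second line gives
\begin{equation*}
j\asymp1+w^2/k^2 .
\end{equation*}
The amplitude is $C=C_0(r)/\sqrt j$, where
\begin{equation*}
C_0(r)=\sqrt{\chi_w'v_0}\;f(\chi_w(r))=(Wf)(r)+O(w)
\end{equation*}
has bounded support and bounded derivatives.

Differentiating the first line of Eq.~(\ref{jacobian}) gives $\partial_r^nj=O(1+w^2k^{-n-2})=O(jk^{-n})$. At fixed $t$ we have $\partial_z=-j^{-1}\partial_r$, so each $z$ derivative costs at most a factor of order $1/(jk)$. Therefore
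\begin{equation*}
A=O(wk^{-3}j^{-3/2}),\qquad\partial_zA=O(wk^{-4}j^{-5/2}).
\end{equation*}
In particular $A=O(w^{-2})$ everywhere. Using $|dz|=j\,dk$,
\begin{equation*}
\int|\partial_zA|^2dz=O\Big(\int_0^\infty\frac{w^2\,dk}{(k^2+w^2)^4}\Big)=O(w^{-5}).
\end{equation*}
The error (\ref{duhamel}) is thus $O(N^{-1}w^{-5/2})$. At the entrance $k\asymp1$, so the fields (\ref{ansatz}) differ there from $(0,fe^{-iN\psi})$ by $O(w)$.

At the exit $z=1-w$, Eq.~(\ref{rays}) gives
\begin{equation*}
w^2\Big(\frac1k-\frac1{k_0}\Big)\asymp1-w-k_0+k\asymp1,
\end{equation*}
so that $k\asymp w^2$. Then $r=t+O(w^2)$, and Eq.~(\ref{jacobian}) gives $j=(q/k)^2[1+O(w^2)]\asymp w^{-2}$. Hence $C=O(w)$ and $qC/k=(Wf)(t)+O(w)$. The output is $(-ie^{iN\Theta(1-w,t)}Wf,0)$ within the error of Eq.~(\ref{rate}). The pump
\begin{equation}
p(t)=i\sqrt{I(t)}\;e^{i\theta(t)-iN\Theta(1-w,t)}
\end{equation}
therefore proves the theorem. \hfill$\square$

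\medskip
\emph{Proof of Theorem 3.} Convergence of operators means strong convergence, that is, convergence in norm on every input. It preserves causality, isometry and the bound $\|T\|\le1$, which proves the last statement of the theorem. It also respects products of operators of norm at most one. For complex $\zeta$ let
\begin{equation*}
J(\zeta)=\begin{pmatrix}0&\zeta\\-\zeta^*&0\end{pmatrix},\qquad R(\zeta)=e^{J(\zeta)}.
\end{equation*}
A \emph{layer} multiplies $(a,b)$ by $R(\zeta(t))$, with $\zeta$ bounded and piecewise continuous. Free propagation $P_\delta$ delays $b$ by $\delta$. A \emph{mesh} of length $\ell$ is a finite product of layers and of free propagations of total length $\ell$. We proceed in three steps.

\emph{Step 1: One waveguide approximates any $K$ meshes of length one.} We use Fourier synthesis as in Ref.~\cite{pryor}. For $|u|=1$ the matrices $J(u)$ and $J(iu)$ anticommute. For real $\rho$, $m$ and $x$ this gives
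\begin{multline*}
J(\rho ux\cos2mx)\\
=\tfrac12\sum_\pm R(\pm iumx)\,J(\rho ux)\,R(\mp iumx).
\end{multline*}
The functions $x\cos2mx$ with $m=0,1,\dots$ span a dense subspace of the continuous functions on $[1/2,1]$. The exponential of any real multiple of a term on the right is a product of three matrices of the form $R(\beta x)$ with constant $\beta$. By the Lie product formula, $R(\xi(x))$ is therefore, for every continuous $\xi$, a uniform limit on $[1/2,1]$ of finite products of such matrices.

Choose continuous, strictly increasing pumps $p_n$ on the real line, with disjoint ranges in $(1/2,1)$. Inserting identity layers, we may assume that the $K$ meshes have their layers at the same positions. Consider one position, with layer functions $\zeta_n(t)$. By dominated convergence we may take these to be continuous and of compact support. Then one continuous function $\xi$ satisfies $\xi(p_n(t))=\zeta_n(t)$ for all $n$. All $K$ layers are thus approximated by products of factors $R(\beta p_n(t))$ with the same constants $\beta$.

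A segment of length $\delta$ with $g=\beta/\delta$ has a propagator that tends to $R(\beta p_n(t))$ as $\delta\to0$. This follows term by term from the Dyson series, because $P_\delta\to1$. We replace each factor by such a segment, set $g=0$ on the free stretches, and shorten those to keep the total length one. The propagators then converge to the meshes. Finally, we approximate the given inputs by fields of finite duration. By causality the pumps then matter only on a bounded interval, and can be switched off outside it.

\emph{Step 2: If $\|T\|\le1$ and $T$ has delays in $[0,\ell]$, then $T$ is a limit of conversion operators of meshes of length $\ell$.} This is a banded form of the Schur parametrization of contractions \cite{constantinescu}, which we derive directly. Let $e_k$ be the normalized indicator of the bin $[k\ell/M,(k+1)\ell/M]$. Define $X_{jk}=(1-\epsilon)\langle e_j,Te_k\rangle$ for $|k|\le n$, and $X_{jk}=0$ otherwise. Then $\|X\|<1$, and $X_{jk}=0$ unless $j-M\le k\le j$. Suppose a mesh converts each $e_k$ with $|k|\le n$ to $\sum_jX_{jk}e_j$. The projections onto step functions converge to the identity, so such meshes approximate $T$ as $M\to\infty$, $n/M\to\infty$ and $\epsilon\to0$.

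To build the mesh, take $M+1$ layers that are constant on each bin, separated by propagations $P_{\ell/M}$. Label the amplitudes $b_k$ by their bins at the entrance. The initially empty bin $a_j$ meets $b_j,b_{j-1},\dots,b_{j-M}$ in this order, each at an independent beam splitter. Each $b_k$ meets the $a_j$ in order of increasing $j$. We can thus fix the beam splitters one $j$ at a time, from $j=-n$ to $j=n+M$, and restrict all indices to $|k|\le n+M$.

Let $X_j$ be row $j$ of $X$. Let $B_j$ map the input amplitudes to the amplitudes $b_k$ just before $a_j$ passes. We claim inductively that $B_j$ is upper triangular, that it equals the identity in all rows and columns of index at least $j$, and that
\begin{equation}
B_j^\dagger B_j=1-\sum_{i<j}X_i^\dagger X_i .
\label{cholesky}
\end{equation}
This holds for $B_{-n}=1$. Since $\|X\|<1$, Eq.~(\ref{cholesky}) shows that $B_j$ is invertible and that the row vector $\nu=X_jB_j^{-1}$ has norm below one. The inverse has the same triangular and block structure as $B_j$. Hence $\nu_k=0$ unless $j-M\le k\le j$.

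At the crossing with $b_k$ we use $R(u_k\alpha_k)$, with $|u_k|=1$, $0\le\alpha_k<\pi/2$ and
\begin{equation*}
u_k\sin\alpha_k=\nu_k\Big(1-\sum_{k'<k}|\nu_{k'}|^2\Big)^{-1/2}.
\end{equation*}
The cosines telescope, and bin $j$ leaves with the amplitude
\begin{equation*}
\sum_kb_k\,u_k\sin\alpha_k\prod_{k'<k}\cos\alpha_{k'}=\sum_k\nu_kb_k .
\end{equation*}
This realizes the row $\nu B_j=X_j$. Each $b_k$ changes only by a combination of the $b_{k'}$ with $k\le k'\le j$, so $B_{j+1}$ has the claimed structure. Conservation of photon number gives Eq.~(\ref{cholesky}) for $j+1$. This completes the induction. Together with Step 1, it proves the statement about conversion operators.

\emph{Step 3: Every causal isometry $S_0$ is a limit of meshes of length one.} Conjugate $S_0$ by a compression of time by the factor $1-2\mu$, and add a delay $\mu$. The result has delays in $[\mu,1-\mu]$ and tends to $S_0$ as $\mu\to0$. We may therefore assume that $S_0$ itself has such a margin $\mu>0$.

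We merge the two bands into one with an unbalanced interferometer, apply Step 2, and separate them again. Let $\omega(t)=e^{i\pi t/(2\delta)}$. The matrix $Z=\mathrm{diag}(\omega,\omega^*)$ is the product of layers $R(\pi\omega/2)R(-\pi/2)$. Define two meshes of length $\delta$,
\begin{align*}
E&=R(i\pi/4)\,P_\delta\,R(\pi/4)\,Z,\\
E'&=Z^{-1}R(i\pi/4)\,P_\delta\,R(-\pi/4).
\end{align*}
Let $\Pi$ project onto functions that are constant on bins of length $2\delta$, and put
\begin{align*}
V(a,b)&=i\,(\omega\,\Pi a+\omega^*\Pi b),\\
V'(a,b)&=\omega\,\Pi a-i\,\omega^*\Pi b .
\end{align*}
Since $\omega^2$ integrates to zero on each bin, $V^\dagger V=V'^\dagger V'=\Pi$. As $\delta\to0$, both $\Pi$ and the delay by $\delta$ tend to the identity. Multiplying out the matrices with $\omega(t-\delta)=-i\omega(t)$, we find for every fixed field $\Psi$
\begin{equation*}
E\Psi=(0,V\Psi)+o(1),\qquad E'(V'\Psi,0)=\Psi+o(1).
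\end{equation*}

The operator $T=V'S_0V^\dagger$ has norm at most one. Its delays lie in $[\mu-4\delta,1-\mu+4\delta]$, which is inside $[0,1-2\delta]$ once $6\delta\le\mu$. Moreover,
\begin{equation*}
TV\Psi=V'S_0\Pi\Psi=V'S_0\Psi+o(1),
\end{equation*}
and the norm of this field tends to $\|\Psi\|$. For each $\delta$, Step 2 provides a mesh $G$ of length $1-2\delta$ that converts each of the finitely many fields $V\Psi_i$ to $TV\Psi_i$, with an error below $\delta$. Since $G$ is unitary, the unconverted parts tend to zero. Thus $G(0,V\Psi_i)=(V'S_0\Psi_i,0)+o(1)$, and the mesh $E'GE$ of length one maps $\Psi_i$ to $S_0\Psi_i+o(1)$. Applying this to $S_1,\dots,S_K$ and using Step 1 proves the theorem. \hfill$\square$

\end{document}
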